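\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{The Optimal Range in the Supersaturation Problem for the Bowtie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ consist of two triangles with a common vertex, and let $h_F(n,q)$ be the least number of copies of $F$ in a graph with $n$ vertices and $\ex(n,F)+q$ edges. Kang, Makai and Pikhurko proved that all minimisers contain the Tur\'an graph $T_2(n)$ if $q\le\delta n^2$, for a small unspecified $\delta>0$. We show that the supremum of such $\delta$ is $(\sqrt{11}-3)/12$ for even $n$ and $(\sqrt{22}-4)/24$ for odd $n$. We also show that adding edges to $T_2(n)$ remains asymptotically optimal exactly up to $q=n^2/34$, which answers their question. Both results follow from a solution of the problem for all $q\le n^2/32$.
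\end{abstract}

\maketitle

\section{Introduction}

For a graph $F$, the \emph{Tur\'an function} $\ex(n,F)$ is the largest size of an $n$-vertex graph with no copy of $F$. Write $\#F(H)$ for the number of copies of $F$ in $H$. The supersaturation problem asks for
$$h_F(n,q)=\min\{\#F(H):|V(H)|=n,\ |E(H)|=\ex(n,F)+q\},$$
and we call a graph attaining this minimum \emph{extremal}. Restricting the minimum to graphs that contain a maximum $F$-free graph gives an upper bound $t_F(n,q)$. A basic question is how large $q$ can be before this bound stops being sharp.

For cliques, Lov\'asz and Simonovits \cite{LS} solved the problem when $q=o(n^2)$. The asymptotic answer for larger $q$ is due to Fisher \cite{Fi}, Razborov \cite{Ra}, Nikiforov \cite{Ni} and Reiher \cite{Re}. For colour-critical $F$, Pikhurko and Yilma \cite{PY}, building on work of Mubayi \cite{Mu}, proved that $h_F=t_F$ up to some $q$ linear in $n$. Ma and Yuan \cite{MY} extended this to a wider family, and found graphs for which the equality breaks down earlier.

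The first non-bipartite graph studied outside the colour-critical class was the \emph{bowtie}, formed by two triangles with exactly one common vertex. \textbf{In what follows $F$ is the bowtie, $q\ge1$ and $n$ is large.} Here $\ex(n,F)=\lfloor n^2/4\rfloor+1$, and the maximum $F$-free graphs consist of the balanced complete bipartite graph $T_2(n)$ and one more edge \cite{EFGG}. Call a graph \emph{almost regular} if its degrees differ by at most one. The \emph{join} of two vertex-disjoint graphs is obtained by adding all edges between them.

\begin{theorem}[Kang, Makai and Pikhurko {\cite[Theorems 1 and 2, Section 4.1]{KMP}}]\label{thm:kmp}
Let $q=o(n^2)$. Then every extremal graph contains $T_2(n)$ and is the join of two triangle-free almost regular graphs. If also $q/n\to\infty$, then $h_F(n,q)=(1+o(1))\frac98q^2n$.
\end{theorem}

Thus extremal graphs contain $T_2(n)$ for $q\le\delta n^2$ and some $\delta>0$. The proof uses the removal lemma, and no value of $\delta$ is given. Kang, Makai and Pikhurko observed that the conclusion fails at the density of the Tur\'an graph $T_3(n)$. They asked for the largest $c$ such that $h_F(n,q)=(1+o(1))t_F(n,q)$ for all $q\le cn^2$. Later work on the bowtie has treated spectral analogues \cite{LFP,FLL}, and we know of no explicit range in the original problem. In this paper we find the best possible $\delta$ and $c$.

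\section{Main results}

The range in which extremal graphs contain $T_2(n)$ depends on the parity of $n$. Put
$$\delta_0=\frac{\sqrt{11}-3}{12}=0.02638\ldots\qquad\text{and}\qquad\delta_1=\frac{\sqrt{22}-4}{24}=0.02876\ldots.$$

\begin{theorem}\label{thm:turan}
Fix $p\in\{0,1\}$ and $\delta>0$, and let $n\equiv p\pmod 2$ be sufficiently large.
\begin{enumerate}[(i)]
\item If $\delta<\delta_p$, then for every $q\le\delta n^2$ all extremal graphs contain $T_2(n)$.
\item If $\delta>\delta_p$, then for some $q\le\delta n^2$ no extremal graph contains $T_2(n)$.
\end{enumerate}
\end{theorem}

The join structure survives beyond these thresholds.

\begin{theorem}\label{thm:join}
If $n$ is sufficiently large and $q\le n^2/32$, then every extremal graph is the join of two triangle-free almost regular graphs.
\end{theorem}

This reduces the exact value of $h_F(n,q)$ to minimising an explicit function of two integers, see \eqref{eq:f}. To state the asymptotic value, let $k_0=1-\sqrt{33}/6=0.04257\ldots$. For $0\le k\le1/6$ write $a_1=\frac12+k$ and $a_2=\frac12-k$, and define
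$$\kappa(k)=\begin{cases}\dfrac{3(1-4k^2)}{2\sqrt{1+60k^2}},&k\le k_0,\\[3mm] \sqrt{a_2+4a_2^2/a_1},&k\ge k_0,\end{cases}
\qquad\qquad s(\eps)=\min_{0\le k\le1/6}\kappa(k)(\eps+2k^2).$$
We will see that $s(\eps)=\frac32\eps$ for $\eps\le1/17$, while $s(\eps)<\frac32\eps$ for $1/17<\eps\le1/16$.

\begin{theorem}\label{thm:asymptotics}
If $q\le n^2/32$ and $q/n\to\infty$, then
$$h_F(n,q)=(1+o(1))\,s(2q/n^2)^2\,\frac{n^5}{8}\qquad\text{and}\qquad t_F(n,q)=(1+o(1))\frac98q^2n.$$
The largest $c$ such that $h_F(n,q)=(1+o(1))t_F(n,q)$ holds for all $q\le cn^2$ is $c=1/34$.
\end{theorem}

The proof shows that extremal graphs pass through three phases. Up to $q=n^2/34$ the two parts have asymptotically the same order and size. After that the orders drift apart. From $q\approx0.03036n^2$ on, the smaller part spans only $o(n^2)$ edges.

\subsection*{Proof outline of Theorems~\ref{thm:turan}--\ref{thm:asymptotics}}
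Up to lower order terms, we are minimising the $L^2$-norm of the vector $\tau$ that counts the triangles at each vertex. When $q=\Omega(n^2)$, extremal graphs are not close to bipartite, so the stability theorem is replaced by an explicit bound on the max-cut (Lemma~\ref{lem:cut}). We then take the inner product of $\tau$ with a vector that is constant on each side of the cut. For a join this gives the sharp bound at once. Missing cross edges can lower the inner product, and the key step is to show that they increase the spread of $\tau$ by more than they save (Lemma~\ref{lem:loss}). The resulting stability estimate is linear. It is strong enough to control every vertex of an extremal graph, and then a single exchange of edges shows that no cross edge is missing. Finally, $\delta_0$ and $\delta_1$ come from comparing the cost of unbalancing the parts with the cost of rounding the degrees to integers.

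The count \eqref{eq:f} and the idea of exchanging an inner edge for a missing one are from \cite{KMP}. Joins of regular triangle-free graphs also occur in the problems on triangles studied by Lo \cite{Lo} and by Falgas-Ravry, Markstr\"om and Zhao \cite{FMZ}. Averaging over cuts defined by neighbourhoods goes back to Erd\H os, Faudree, Pach and Spencer \cite{EFPS}, see also \cite{Su}. The quadratic bound on codegrees in Lemma~\ref{lem:cut} is of a type used for books \cite{BN} and in \cite{Lo}.

\subsection*{Organisation of the paper}
Section~\ref{sec:cbg} finds a spanning complete bipartite graph in every extremal graph (Proposition~\ref{prop:cbg}). Section~\ref{sec:main} deduces the theorems. Three elementary lemmas are proved in Section~\ref{sec:technical}, and Section~\ref{sec:remarks} discusses what is left open.

\section{Complete bipartite subgraph: proof of Proposition~\ref{prop:cbg}}\label{sec:cbg}

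All integrals and norms refer to the uniform probability measure $\mu$ on the vertex set, or to its powers. For a vertex set $X$, let $e(X)$ be the measure of the ordered adjacent pairs in $X$, and let $T(X)$ be the measure of the ordered triples in $X$ that form a triangle. Put
$$d(x)=\mu(N(x)),\quad c(x,y)=\mu(N(x)\cap N(y)),\quad \tau(x)=e(N(x)),\quad\sigma=\|\tau\|_2,\quad Q=\int_{x\sim y}c(x,y)^2.$$
The vertex $x$ lies in $\tau(x)n^2/2$ triangles, and two of them form a bowtie unless they share an edge. Hence
\begin{equation}\label{eq:count}
\#F(H)=\frac{n^5}{8}\sigma^2-\frac{n^4}{2}Q+O(n^3).
\end{equation}

We write the edge density as $e(V(H))=\frac12+\eps$, so that $\eps=2q/n^2+O(n^{-2})$. By Theorem~\ref{thm:kmp} and passing to subsequences, it is enough to consider sequences of pairs $(n,q)$ with
\begin{equation}\label{eq:limit}
n\to\infty\qquad\text{and}\qquad\eps\to\eps_*\in(0,1/16].
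\end{equation}
We assume this from now on. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$. The weights that we use are
$$(\gamma_1,\gamma_2)=\frac{(1+6k,\,1-6k)}{\sqrt{1+60k^2}}\quad\text{for }k\le k_0,\qquad(\gamma_1,\gamma_2)=\frac{(2a_2/a_1,\,1)}{\kappa(k)}\quad\text{for }k\ge k_0.$$
The next two lemmas are proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:weights}
The following hold for $0\le k\le1/6$.
\begin{enumerate}[(i)]
\item We have $1\le\kappa\le\frac32$, $\gamma_1\ge\gamma_2\ge1/\sqrt2$ and $a_1\gamma_1^2+a_2\gamma_2^2=1$. Also $(2\gamma_i+\gamma_j)a_j\ge\kappa$, with equality unless $i=2$ and $k>k_0$.
\item The equations $\pi_j+2a_j\pi_i/a_i=\kappa\gamma_i$ $(i=1,2)$ have a unique solution. It satisfies $\pi_1\ge\pi_2\ge0$ and $\pi_1+\pi_2=1$, and $\pi_2=0$ for $k\ge k_0$.
\item The function $\kappa$ is continuously differentiable. For $0<\eps\le0.07$, the minimum defining $s(\eps)$ is attained at a unique point $k(\eps)$. This point is stationary, depends continuously on $\eps$, and is less than $0.05$. It equals $0$ if and only if $\eps\le1/17$.
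\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:trifree}
If $v\ge4\lfloor2b/v\rfloor+3$, then there is a triangle-free almost regular graph with $v$ vertices and $b$ edges.
\end{lemma}

Let $k_*=k(\eps_*)$ and $E_i^*=\pi_i(k_*)(\eps_*+2k_*^2)$. At $k=k_*$ we have
\begin{equation}\label{eq:sparse}
a_2\ge0.45,\qquad E_1^*+E_2^*\le0.0675,\qquad E_i^*<a_i^2/4\quad(i=1,2).
\end{equation}
For the last inequality, note that $E_2^*\le0.034$, that $E_1^*=\eps_*/2$ if $k_*=0$, and that $E_1^*\le\frac1{16}+2k_*^2<a_1^2/4$ otherwise.

Given a graph $H$, fix a max-cut $\{V_1,V_2\}$ and define $k\ge0$ by $\mu(V_i)=a_i$. Let $E_i=e(V_i)$. A non-adjacent pair in $V_1\times V_2$ is called \emph{missing}, and $Mn^2$ denotes the number of such pairs. Thus the cut has $(\frac14-k^2-M)n^2$ edges, and
\begin{equation}\label{eq:edges}
E_1+E_2=\eps+2k^2+2M.
\end{equation}

\begin{proposition}\label{prop:cbg}
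Assume \eqref{eq:limit} and let $H$ be extremal. Then $\sigma\to s(\eps_*)$, $k\to k_*$ and $E_i\to E_i^*$. Moreover, $M=0$ for all large $n$.
\end{proposition}

We begin with a construction. Its error term will be needed at the end of the section.

\begin{lemma}\label{lem:model}
There is a graph $H^*$ with $n$ vertices and $\ex(n,F)+q$ edges such that $\sigma(H^*)=s(\eps)+o(1/n)$.
\end{lemma}

\begin{proof}
Choose $k\ge0$ within $1/n$ of $k(\eps)$ so that $a_1n$ is an integer, and let $E=\eps+2k^2$. Start with the complete bipartite graph with parts of sizes $a_1n$ and $a_2n$. We have $En^2/2$ edges left to place. Put $\lfloor\pi_2En^2/2\rfloor$ of them in the second part and the rest in the first. By \eqref{eq:sparse} and Lemma~\ref{lem:trifree}, both parts can be made triangle-free and almost regular.

Let $\gamma$ be the function equal to $\gamma_i$ on the $i$th part. By Lemma~\ref{lem:weights}, we have $\tau=\kappa E\gamma+O(1/n)$ at every vertex, while $\int\gamma\tau=\kappa E$ and $\|\gamma\|_2=1$. So $\sigma^2=(\kappa E)^2+O(n^{-2})$. Finally, $\kappa E=s(\eps)+o(1/n)$, because $\kappa$ is continuously differentiable and $k(\eps)$ is stationary.
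\end{proof}

Since $s(\eps)\le\frac32\eps$, it follows from \eqref{eq:count} that $H^*$ and all extremal graphs satisfy
\begin{equation}\label{eq:hyp}
\sigma\le\tfrac32\eps+o(1).
\end{equation}
In Lemmas~\ref{lem:cut}--\ref{lem:stability}, $H$ is any graph with $\ex(n,F)+q$ edges that satisfies \eqref{eq:hyp}. In particular $0<\sigma\le0.0938$.

\begin{lemma}\label{lem:cut}
For large $n$ we have $k^2+M<0.0181$ and $E_1+E_2<0.0987$.
\end{lemma}

\begin{proof}
Delete edges one at a time, as long as the current graph has an edge $xy$ with $c(x,y)>1/2$. Let $H'$ be the final graph, and let $\rho'$ be its edge density. In this proof $d$, $c$, $e$ and $\tau$ refer to $H'$. Each deletion lowers the triangle density $\int\tau$ by more than $3/n^2$ and the edge density by $2/n^2$. With $g=d-\frac12$, condition \eqref{eq:hyp} therefore gives $\int\tau\le\frac32\int g+o(1)$.

For each ordered pair of non-adjacent, possibly equal, vertices $x,y$, consider the cut between $C=N(x)\cap N(y)$ and its complement. It has $(\int_Cd-e(C))n^2$ edges. Let $I$ be the integral of $\int_Cd-e(C)$ over these pairs. Then
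$$I\ge\int d\,(d^2-\tau)-\int_{x\sim y}c(x,y)^2.$$
On every edge we have $d(x)+d(y)-1\le c(x,y)\le\frac12$, so
$$c(x,y)^2\le c(x,y)\left(d(x)+d(y)-\tfrac12\right)-\tfrac12\left(d(x)+d(y)-1\right).$$
The integral of the right-hand side over the edges is $\int(2d\tau-\frac12\tau-d^2+\frac12d)$. Substituting $d=\frac12+g$, we get
$$I-\frac{1-\rho'}4\ge\int\left(g^3+\tfrac52g^2-3g\tau\right)+\int\left(\tfrac32g-\tau\right)\ge-\frac9{10}\int\tau^2-o(1).$$
Indeed, the first integrand is non-negative if $g<0$, and is at least $-\frac9{10}\tau^2$ if $g\ge0$.

The pairs $x,y$ have measure $1-\rho'\ge\frac7{16}-o(1)$, and $\|\tau\|_2\le\sigma(H)\le\frac3{32}+o(1)$. So one of these cuts has at least $(\frac14-\frac{81}{4480}-o(1))n^2$ edges in $H'$, and hence in $H$. Thus $k^2+M\le\frac{81}{4480}+o(1)$. Both claims follow, the second by \eqref{eq:edges}.
\end{proof}

In particular $k<0.135$, so the weights $\gamma_i$ are defined. Put $w_i=\sigma\gamma_i$ and $\lambda=\sigma\kappa(k)$. Let $w$ be the function equal to $w_i$ on $V_i$; note that $\|w\|_2=\sigma$. For $x\in V_i$ define
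$$M(x)=V_j\setminus N(x),\qquad u(x)=\frac{\mu(N(x)\cap V_i)}{a_j},\qquad m(x)=\frac{\mu(M(x))}{a_j},\qquad\ell(x)=E_j-e(N(x)\cap V_j).$$
Since the cut is maximal, $u+m\le1$. Every edge counted by $\ell(x)$ has an end in $M(x)$, so
\begin{equation}\label{eq:ell}
\ell(x)\le E_j\qquad\text{and}\qquad\ell(x)\le2a_i\int_{M(x)}u.
\end{equation}
Counting only the triangles at $x$ whose other two vertices lie in different parts, we also have
\begin{equation}\label{eq:tau}
\tau(x)\ge2a_j^2\,u(x)(1-m(x))-2M.
\end{equation}

The triangles with two vertices in $V_j$ and one in $V_i$ contribute $(2w_j+w_i)(a_iE_j-\int_{V_i}\ell)$ to $\int w\tau$. The last factor is non-negative. By Lemma~\ref{lem:weights}(i) and \eqref{eq:edges},
\begin{equation}\label{eq:inner}
\int w\tau\ge\lambda(\eps+2k^2-2L)+\sum_iw_iT(V_i),\qquad\text{where}\quad L=\sum_i\frac1{2a_i}\int_{V_i}\ell-M.
\end{equation}
We think of $L$ as the loss caused by missing pairs. By \eqref{eq:ell} and $u\le1$ we have $L\le M$.

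A better bound on $L$ needs some numerical constants. Given $z_1,z_2\in(0,1)$, put
$$\omega_i=\frac{w_i+2M}{2a_j^2},\qquad\nu_i=\frac{\lambda}{4a_j^3},\qquad\theta_i=\frac38+\frac{2\omega_i}3+\frac{\nu_i}9+\frac{2\nu_i^2}{27},\qquad\Theta_i=\frac{\omega_i}{1-z_i}+\frac{\nu_iz_i}{(1-z_i)^2}.$$
The following is checked in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:numbers}
For large $n$ there are $z_1,z_2\in[\frac1{10},\frac14]$ such that $\Theta_i+\theta_j\le0.999$ for $i=1,2$, and
$$Z:=\sum_iz_i(0.999-\Theta_i)\ge\frac{0.0987}{2a_1a_2}.$$
\end{lemma}

\begin{lemma}\label{lem:loss}
For large $n$ we have $\|\tau-w\|_2^2\ge4\lambda(L+10^{-4}M)$.
\end{lemma}

\begin{proof}
For $x\in V_i$ let $R(x)=(\tau(x)-w_i)^2/(4\lambda a_j)$. Then $R=X^2/(4\nu_i)$, where $X=(\tau-w_i)/(2a_j^2)$, and $X\ge u(1-m)-\omega_i$ by \eqref{eq:tau}. So for every $t\ge0$,
\begin{equation}\label{eq:tangent}
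R\ge t\big(u(1-m)-\omega_i\big)-\nu_it^2\qquad\text{on }V_i.
\end{equation}

By Lemmas~\ref{lem:cut} and \ref{lem:numbers}, we can fix $i$ such that
$$\frac{E_j}{2a_1a_2}\le\theta z_i,\qquad\text{where}\quad\theta:=0.999-\Theta_i\ge\theta_j.$$
Let $z(x)=\min\{m(x),z_i\}$ for $x\in V_i$. Use the first bound in \eqref{eq:ell} if $m(x)\ge z_i$, and the second otherwise. In both cases
$$\frac{\ell(x)}{2a_i}\le a_j\theta z(x)+\int_{M(x)}(u-\theta)_+.$$
On $V_j$ we use the second bound in \eqref{eq:ell} throughout. Changing the order of integration and writing $M=a_j\int_{V_i}m$, we obtain
\begin{equation}\label{eq:L}
L\le a_j\int_{V_i}(um-m+\theta z)+a_i\int_{V_j}m(u-\theta)_+.
\end{equation}
We bound each integrand in terms of $R$.

On $V_j$, apply \eqref{eq:tangent} with the indices exchanged and $t=\frac23m$. Since $1-m\ge u$,
$$R\ge m\left(\tfrac23u^2-\tfrac23\omega_j-\tfrac49\nu_j(1-u)\right)\ge m(u-\theta_j).$$
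The last step holds because $\theta_j$ is the maximum of $u-\frac23u^2+\frac23\omega_j+\frac49\nu_j(1-u)$ over all real $u$. As $R\ge0$ and $\theta\ge\theta_j$, we get $m(u-\theta)_+\le R$.

On $V_i$, take $t=z/(1-z)$. We claim that
$$m(1-u)+tu(1-m)\ge z.$$
If $z=m$, this is an identity. If $z<m$, the left-hand side is decreasing in $u$. As $u\le1-m$, it is at least $m^2+t(1-m)^2\ge t/(1+t)=z$, proving the claim. Also $t\omega_i+\nu_it^2\le z\Theta_i$, because $z\le z_i$. So \eqref{eq:tangent} gives $R\ge um-m+z-z\Theta_i$. Since $z\ge z_im\ge m/10$, it follows that
$$um-m+\theta z\le R-10^{-3}z\le R-10^{-4}m.$$

Substituting into \eqref{eq:L} yields $L+10^{-4}M\le a_j\int_{V_i}R+a_i\int_{V_j}R=\|\tau-w\|_2^2/(4\lambda)$.
\end{proof}

\begin{lemma}\label{lem:stability}
Let $\Delta=\sigma-s(\eps)$. For large $n$ we have $\Delta\ge0$, and $M$, $\|\tau-w\|_2^2$, $T(V_1)$ and $T(V_2)$ are all $O(\Delta)$. If $\Delta\to0$, then $k\to k_*$, $E_i\to E_i^*$, and $Q$ tends to a limit that depends only on $\eps_*$.
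\end{lemma}

\begin{proof}
Since $\|w\|_2=\|\tau\|_2=\sigma$, we have $\sigma^2=\int w\tau+\frac12\|\tau-w\|_2^2$. By \eqref{eq:inner} and Lemma~\ref{lem:loss},
\begin{equation}\label{eq:main}
\sigma\ge\kappa(k)\left(\eps+2k^2+2\cdot10^{-4}M\right)\ge s(\eps)+2\cdot10^{-4}M.
\end{equation}
So $\Delta\ge0$ and $M=O(\Delta)$. Using $L\le M$ in \eqref{eq:inner} instead, we get
$$\tfrac12\|\tau-w\|_2^2+\sum_iw_iT(V_i)\le\sigma\Delta+2\lambda M=O(\sigma\Delta).$$
As $w_i\ge\sigma/\sqrt2$, this proves the first assertion.

Suppose that $\Delta\to0$. Then $k\to k_*$ by \eqref{eq:main} and Lemma~\ref{lem:weights}(iii). For $x\in V_i$ let $\beta(x)=\mu(N(x)\cap V_i)$. We have
\begin{equation}\label{eq:local}
\tau(x)=e(N(x)\cap V_i)+E_j+2a_j\beta(x)+O(m(x)+M).
\end{equation}
The first term on the right has integral $T(V_i)=o(1)$ over $V_i$, and $\int m=o(1)$. Hence $\int_{V_i}|E_j+2a_j\beta-w_i|=o(1)$, and in particular $E_j+2a_jE_i/a_i=w_i+o(1)$. Lemma~\ref{lem:weights}(ii) now gives $E_i\to E_i^*$. It also follows that $\int_{V_i}|\beta-E_i^*/a_i|=o(1)$.

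Up to an error $O(m(x)+m(y))$, a cross edge $xy$ has $c(x,y)=\beta(x)+\beta(y)$, and an edge inside $V_i$ has $c(x,y)=a_j+\mu(N(x)\cap N(y)\cap V_i)$. The last term has integral $T(V_i)=o(1)$. Therefore
\[Q=2a_1a_2\left(E_1^*/a_1+E_2^*/a_2\right)^2+E_1^*a_2^2+E_2^*a_1^2+o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cbg}]
By \eqref{eq:count} and Lemmas~\ref{lem:model} and \ref{lem:stability}, both $H$ and $H^*$ have $\Delta\to0$. This gives the stated limits, and also $Q(H)-Q(H^*)\to0$. Applying \eqref{eq:count} again,
$$\sigma(H)^2\le\sigma(H^*)^2+\frac4n\big(Q(H)-Q(H^*)\big)+O(n^{-2})=s(\eps)^2+o(1/n).$$
So $H$ has $\Delta=o(1/n)$, and both $M$ and $\|\tau-w\|_2^2$ are $o(1/n)$. A single vertex has measure $1/n$. Consequently $m(x)=o(1)$ and $\tau(x)=w_i+o(1)$ uniformly over \emph{all} $x\in V_i$. By \eqref{eq:local}, all $x\in V_i$ then satisfy $\beta(x)\le E_i^*/a_i+o(1)$.

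Suppose that $xy$ is a missing pair. By \eqref{eq:sparse}, $c(x,y)\le\beta(x)+\beta(y)\le0.15+o(1)$. Every vertex lies in at most $(w_1+o(1))n^2/2$ triangles, so inserting $xy$ creates at most $(0.225+o(1))w_1n^3$ bowties.

On the other hand, $V_1$ spans an edge, as $E_1^*>0$. This edge lies in at least $(a_2-o(1))n$ triangles. Each of them forms a bowtie with $(w_1-o(1))n^2/2$ triangles at either end of the edge. So deleting the edge destroys at least $(0.45-o(1))w_1n^3$ bowties. Deleting it and then inserting $xy$ contradicts the extremality of $H$.
\end{proof}

\section{Proof of Theorems~\ref{thm:turan}--\ref{thm:asymptotics}}\label{sec:main}

We continue to assume \eqref{eq:limit}. Write $\langle x\rangle$ for the distance from $x$ to the nearest integer, and let $\psi(x)=\langle x\rangle(1-\langle x\rangle)$.

\subsection{Proof of Theorem~\ref{thm:join}}
By Proposition~\ref{prop:cbg}, an extremal graph $H$ is the join of $H[V_1]$ and $H[V_2]$. Let $H[V_i]$ have $v_i$ vertices, $b_i$ edges and average degree $D_i=2b_i/v_i$.

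As in \cite{KMP}, we count the bowties in which neither triangle lies inside a part. Two disjoint edges in $V_i$ belong to $v_j$ such bowties, and two adjacent ones to $v_j(v_j-1)$. Two edges in different parts belong to $2(n-4)$. The number of pairs of adjacent edges in $V_i$ is at least $\frac{v_i}2(D_i^2-D_i+\psi(D_i))$, with equality exactly when $H[V_i]$ is almost regular. Hence $\#F(H)\ge f$, where
\begin{equation}\label{eq:f}
f=2(n-4)b_1b_2+\sum_i\left[\binom{b_i}2v_j+\frac{v_i}2\big(D_i^2-D_i+\psi(D_i)\big)v_j(v_j-2)\right].
\end{equation}
A triangle inside a part would lie in a further bowtie, since each of its vertices is in $\Omega(n^2)$ triangles. So $\#F(H)=f$ if and only if both parts are triangle-free and almost regular. By \eqref{eq:sparse} and Lemma~\ref{lem:trifree}, a join of this kind exists with the same $v_i$ and $b_i$. Therefore $H$ is such a join. \qed

\subsection{Proof of Theorem~\ref{thm:asymptotics}}
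The formula for $h_F$ follows from \eqref{eq:count} and Proposition~\ref{prop:cbg}. A graph that contains $T_2(n)$ has at least $q\lfloor n/2\rfloor$ triangles, so it satisfies $\sigma\ge\int\tau\ge\frac32\eps-o(1)$. This is attained by splitting the additional edges evenly between the parts and applying Lemma~\ref{lem:trifree}. Hence $t_F(n,q)=(1+o(1))\frac98q^2n$. By Lemma~\ref{lem:weights}(iii), the two formulas agree if and only if $\eps_*\le1/17$, that is, $\lim q/n^2\le1/34$. For $q=o(n^2)$ we have $h_F=t_F$ by Theorem~\ref{thm:kmp}. \qed

\subsection{Proof of Theorem~\ref{thm:turan}}
As $\delta_0<\delta_1<1/34$, it suffices to consider $\eps_*<1/17$. Then $k_*=0$ and $E_1^*=E_2^*$. Describe a join by $k$ and $\zeta=E_1-E_2$, and put
$$\alpha=kn\in\tfrac p2+\mathbb Z_{\ge0},\qquad y=n(\zeta-2\eps k).$$
An extremal graph has $\alpha,y=o(n)$. The complement of each of its parts is connected, by \eqref{eq:sparse} and Theorem~\ref{thm:join}. So it contains $T_2(n)$ if and only if $\alpha=p/2$.

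We expand \eqref{eq:f} around $k=\zeta=0$, using $E_{1,2}=(\eps+2k^2\pm\zeta)/2$. Without the terms involving $\psi$, it equals $\frac18n^5P+n^4P_1$. Here
\begin{align*}
P&=\sum_ia_i\left(E_j+2a_jE_i/a_i\right)^2\\
&=\tfrac94\eps^2+9\eps(1-17\eps)k^2+\tfrac14(\zeta-26\eps k)^2+o(k^2+\zeta^2),
\end{align*}
where we used $a_j+4a_j^2/a_i=\frac52\mp13k+32k^2+O(k^3)$, with the upper sign for $i=1$. The function $P_1$ has bounded second derivatives and is invariant under $(k,\zeta)\mapsto(-k,-\zeta)$. So $P_1=P_1(0,0)+O(k^2+\zeta^2)$. With $A=36\eps_*(1-17\eps_*)>0$, we obtain
$$f=f_0+\frac{n^3}{32}\Big(A\alpha^2+(y-24\eps_*\alpha)^2+2\psi(D_1)+2\psi(D_2)+o(1+\alpha^2+y^2)\Big),$$
where $f_0$ depends only on $n$ and $q$. Moreover, $D_{1,2}=\eps n\pm y+O((\alpha^2+y^2)/n)$.

For fixed $\alpha$, the possible values of $y$ are spaced $4/n$ apart. Lemma~\ref{lem:trifree} realises all those in a bounded range. Since the quadratic form is positive definite, extremal graphs have $\alpha,y=O(1)$. Pass to a subsequence along which $\alpha$ is constant, $y$ converges and $\eps n\to\xi$ modulo $1$. The limit of $(\alpha,y)$ then minimises
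$$A\alpha^2+(y-24\eps_*\alpha)^2+2\psi(\xi+y)+2\psi(\xi-y).$$
As a function of $y$, this is strictly concave between consecutive points of $\pm\xi+\mathbb Z$. At each of these points the last two terms add up to $2\psi(2\xi)$. The distance from a real number $r$ to $\pm\xi+\mathbb Z$ is $|\langle r\rangle-\langle\xi\rangle|$. Therefore $\alpha$ minimises
$$G(\alpha)=A\alpha^2+\big(\langle24\eps_*\alpha\rangle-\langle\xi\rangle\big)^2.$$

If $X,Y\in[0,\frac12]$ and $|X-Y|\le\langle r\rangle$, then $X^2-Y^2\le\psi(r)$. The function $\psi$ is subadditive, so every integer $l\ge1$ satisfies
\begin{equation}\label{eq:G}
G(\tfrac p2+l)-G(\tfrac p2)\ge Al^2-\psi(24\eps_*l)\ge l\big(A-\psi(24\eps_*)\big).
\end{equation}
A direct calculation gives
$$A-\psi(24\eps_*)=\begin{cases}12\eps_*(1-3\eps_*),&\eps_*\le1/24,\\2-36\eps_*-36\eps_*^2,&1/24\le\eps_*<1/17.\end{cases}$$
This is positive for $\eps_*<2\delta_0$ and negative for $\eps_*>2\delta_0$. In the former case $\alpha=p/2$, whatever the parity of $n$.

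Note that increasing $q$ by one increases $\eps n$ by $2/n$. So for the purposes of (ii) we may prescribe both $\eps_*$ and $\xi$.

\medskip\noindent\textbf{Case 1:} $n$ is even. We have just proved (i). If $2\delta_0<\eps_*<1/17$ and $\xi=1/2$, then $G(1)-G(0)=A-\psi(24\eps_*)<0$. Hence $\alpha\ne0$, which proves (ii).

\medskip\noindent\textbf{Case 2:} $n$ is odd. We may assume that $2\delta_0\le\eps_*<1/17$. Then $\langle36\eps_*\rangle=|36\eps_*-2|$ is smaller than $\langle12\eps_*\rangle=1-12\eps_*$. Thus
$$G(\tfrac32)-G(\tfrac12)\ge2A+(36\eps_*-2)^2-(1-12\eps_*)^2=3-48\eps_*-72\eps_*^2,$$
with equality when $\xi=0$. The right-hand side changes sign at $\eps_*=2\delta_1$. Taking $\eps_*>2\delta_1$ and $\xi=0$ proves (ii). If $\eps_*<2\delta_1$, then $G(\frac32)>G(\frac12)$. In this range we also have $A>0.045$, so $G(\alpha)-G(\frac12)\ge6A-\frac14>0$ for all $\alpha\ge\frac52$. This proves (i). \qed

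\section{Proof of technical lemmas}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
The equalities in (i) follow by substitution. The number $k_0$ is the smaller root of
$$2(1-2k)(1-6k)-(1+2k)(1+6k)=1-24k+12k^2.$$
So the two definitions of $(\gamma_1,\gamma_2)$ agree at $k_0$, and hence so do those of $\kappa=(2\gamma_1+\gamma_2)a_2$. For $k\ge k_0$ we have $(2\gamma_2+\gamma_1)a_1=2/\kappa$, and in particular $\kappa(k_0)=\sqrt2$. The function $\kappa$ decreases from $3/2$ to $1$, and $\gamma_2$ is smallest at $k_0$. This gives the inequalities in (i).

The solution in (ii) is given by $3a_j\pi_i=\kappa(2a_i\gamma_i-a_j\gamma_j)$. By the displayed identity, $\pi_2\ge0$ for $k\le k_0$, while $\pi_2=0$ for $k\ge k_0$. Since $a_1\gamma_1\ge a_2\gamma_2$, we have $\pi_1\ge\pi_2$. Multiplying the $i$th equation by $a_i\gamma_i$, adding, and using (i), we get $\pi_1+\pi_2=1$.

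For (iii), the Cauchy--Schwarz inequality gives $(2\gamma_1+\gamma_2)a_2\le\sqrt{a_2+4a_2^2/a_1}$ whenever $a_1\gamma_1^2+a_2\gamma_2^2=1$. So the first expression for $\kappa$ is at most the second on both sides of $k_0$. As they agree at $k_0$, so do their derivatives.

The derivative of $\kappa(k)(\eps+2k^2)$ vanishes at $k=0$. For $k>0$ it has the sign of $\Lambda(k)-\eps$, where $\Lambda=-4k\kappa/\kappa'-2k^2$. Explicitly,
$$\Lambda(k)=\frac{1+22k^2-360k^4}{17+60k^2}\quad(k\le k_0),\qquad\Lambda(k)=\frac{8k}{S}-2k^2\quad(k\ge k_0),$$
with $S=\frac1{a_1a_2}+\frac3{1+3a_2}$. The derivative of the first expression in $k^2$ has the sign of $314-12240k^2-21600k^4$, which is positive for $k\le k_0$. For the second, $5\le S\le6$ and $S'\le9$ give $\Lambda'\ge\frac43-\frac{12}{25}-\frac23>0$. Thus $\Lambda$ is continuous and strictly increasing, with $\Lambda(0)=1/17$, $\Lambda(k_0)=0.06071\ldots$ and $\Lambda(0.05)>0.07$. So $k(\eps)=0$ for $\eps\le1/17$, and $k(\eps)=\Lambda^{-1}(\eps)$ otherwise.
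\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trifree}]
Let $D=\lfloor2b/v\rfloor$ and $l=\lfloor v/2\rfloor\ge2D+1$. If $D=0$, take a matching. Otherwise take two copies of $\mathbb Z_l$, and let $B_t$ be the matching that joins each $x$ in the first copy to $x+t$ in the second. If $v$ is even, use $B_1,\dots,B_D$ and $b-Dl$ edges of $B_0$.

If $v$ is odd, let $2r$ be the even number among $D$ and $D+1$. Then $0\le b-r-Dl\le l$. Take $B_1,\dots,B_{D-1}$, $B_{D+r}$ and $b-r-Dl$ edges of $B_0$. Let $X=\{1,\dots,r\}$ in the first copy and $Y=X+D+r$ in the second. All differences between $Y$ and $X$ lie in $[D+1,2D]$. So $X\cup Y$ spans just $r$ edges of $B_{D+r}$. Delete these edges and join a new vertex to $X\cup Y$. The resulting graph is triangle-free and has $b$ edges, and all its degrees are $D$ or $D+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
We use only $\sigma\le0.0938$ and $2M\le0.0362-2k^2$. The table below lists a choice of $z_1,z_2$ and upper bounds on $\omega_i,\nu_i$, which we justify afterwards. Substituting them gives the upper bounds on $\Theta_i+\theta_j$ and the lower bound on $Z$. The last column is an upper bound on $0.0987/(2a_1a_2)$.
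\begin{center}\small
\begin{tabular}{c|cc|cccc|cc|cc}
$k$&$z_1$&$z_2$&$\omega_1$&$\nu_1$&$\omega_2$&$\nu_2$&$\Theta_1+\theta_2$&$\Theta_2+\theta_1$&$Z$&needed\\\hline
$0$&$1/8$&$1/5$&$0.260$&$0.282$&$0.260$&$0.282$&$0.929$&$0.9987$&$0.1991$&$0.1989$\\
$0.0426$&$1/8$&$1/5$&$0.360$&$0.368$&$0.174$&$0.221$&$0.991$&$0.953$&$0.208$&$0.1989$\\\hline
$[k_0,0.07]$&$1/10$&$2/9$&$0.385$&$0.400$&$0.172$&$0.210$&$0.994$&$0.987$&$0.207$&$0.202$\\
$[0.07,0.135]$&$1/10$&$2/9$&$0.385$&$0.550$&$0.153$&$0.170$&$0.994$&$0.975$&$0.214$&$0.213$
\end{tabular}
\end{center}

First let $k\le k_0$, and write $y=2a_j$. Then $\gamma_i\le4-3y$, $\kappa\le\frac32$ and $4k^2=(1-y)^2$, so
$$\omega_i\le\frac{1.4372}{y}-\frac{0.1772}{y^2}-1\qquad\text{and}\qquad\nu_i\le\frac{0.2814}{y^3}.$$
Both right-hand sides are convex for $0.9\le y\le1.1$. The first two rows bound their values at $k=0$ and $k=0.0426$. Hence, for $k\le k_0$, the vector $(\omega_1,\nu_1,\omega_2,\nu_2)$ is bounded above by a convex combination of these two rows. The quantities $\Theta_i+\theta_j$ and $-Z$ are increasing convex functions of this vector. Also $0.0987/(2a_1a_2)\le0.1989$ on the whole interval. The required inequalities follow.

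Now let $k_0\le k\le0.135$. Since $\kappa^2/a_2^2=1/a_2+4/a_1$ lies between $9$ and $9.56$, we have $3a_2\le\kappa\le3.1a_2$. Thus $\gamma_1\le2/(3a_1)$, and so $w_1\le0.1251(1-2k+4k^2)$. It follows that
$$0.77a_2^2-w_1-2M\ge0.0312-0.5198k+2.2696k^2>0,$$
as this quadratic has negative discriminant. Hence $\omega_1\le0.385$. Further,
$$\nu_1\le\frac{0.0727}{a_2^2},\qquad\omega_2\le\frac{0.0938/(3a_2)+0.0362-2k^2}{2a_1^2},\qquad\nu_2\le\frac{0.0727\,a_2}{a_1^3}.$$
The first bound increases with $k$, and the other two decrease, because $a_1\le2/3$. Evaluating them at $k=0.0425$, $0.07$ and $0.135$ gives the last two rows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constants $\delta_0$, $\delta_1$ and $1/34$ are best possible, but $1/32$ is only a limit of our estimates. We do not determine $h_F(n,q)$ for $q>n^2/32$. Lemma~\ref{lem:cut} becomes weaker as $q$ grows, and Lemma~\ref{lem:numbers} has little room to spare. We conjecture that the formula for $h_F$ in Theorem~\ref{thm:asymptotics} remains valid up to $q=n^2/12$. At that point it gives $s(1/6)=2/9$, the value attained by $T_3(n)$, which is known to be asymptotically optimal \cite{KMP}.

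At higher densities the natural candidates are joins of several regular triangle-free graphs. It would be interesting to know whether a graph of this kind asymptotically minimises the number of bowties at every edge density.

\end{document}
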